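\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ASym}{\operatorname{ASym}}

\begin{document}

\title[Twenty Vertex model on pentagons]{Twenty Vertex model on pentagons and domino tilings:
proof of the Di Francesco--Guitter conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Francesco and Guitter conjectured that the 20 Vertex model with type 3 domain wall boundary
conditions on the pentagon $\cP_{n,k}$ has as many configurations as the truncated Aztec triangle
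$\cT_{n,k}$ has domino tilings. Di Francesco proved this for $k\geq n-3$. We prove it for all $n$
and $k$. In particular, the configurations on the $n\times n$ square are counted by
$\prod_{1\leq i<j\leq n}\big(4\cos^2\frac{\pi i}{2n+1}+4\cos^2\frac{\pi j}{2n+1}\big)
=1,3,29,901,\dots$ We also prove a two-parameter refinement, valid for all $n$ and $k$. The proof
writes the partition function as a contour integral, deforms the integral into a determinant, and
reaches the tiling determinant by a transposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Triangular ice and domino tilings}

A configuration of the Twenty Vertex (20V) model \cite{Kel,Bax} is an orientation of a portion of
the triangular lattice in which three arrows enter and three arrows leave every vertex.
Di Francesco and Guitter \cite{DG} introduced several domain wall boundary conditions (DWBC) for
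this model, as analogues of those which produce Alternating Sign Matrices on the square lattice.
They solved types 1 and 2. For type 3 on an $n\times n$ square they found the numbers
$$1,\ 3,\ 29,\ 901,\ 89893,\ 28793575,\ \dots$$
and recognized in them the numbers of domino tilings of Pachter's triangle \cite{Pac}, which is one
half of a $2n\times 2n$ square. They then extended the square to a pentagon $\cP_{n,k}$ by adding
$k$ rows at the bottom, and the triangle to a region $\cT_{n,k}$ by adding $k$ rows at the top.
They conjectured that
\begin{equation}\label{conj}
Z^{20V}(\cP_{n,k})=Z^{DT}(\cT_{n,k})\qquad\text{for all } n\geq1,\ k\geq 0,
\end{equation}
where the two sides count 20V configurations and domino tilings respectively
\cite[Conjecture 6.2]{DG}. Both sides are independent of $k$ once $k\geq n-1$.

Di Francesco \cite{DF} proved \eqref{conj} for $k=n-1$, where the pentagon becomes a quadrangle
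$\cQ_n$ and $\cT_{n,n-1}$ is the Aztec triangle. His proof uses the Yang--Baxter equation to reach
the Six Vertex model with U-turn boundary \cite{Tsu,Kup}. From a refinement of this result he
deduced the cases $k=n-2$ and $k=n-3$. The product formula that he conjectured for $k=n-1$ has
since been proved by Koutschan, Krattenthaler and Schlosser \cite{KKS}, by Corteel, Huang and
Krattenthaler \cite{CHK}, and by Byun and Ciucu \cite{BC}. Yoshida \cite{Yos} treated quadrangles
with more general West boundaries, by relating them to the weighted Gelfand--Tsetlin patterns of
Fischer and Schreier-Aigner \cite{FSA}. In these later works the domains are not truncated. As far
as we know, the range $0\leq k\leq n-4$ of \eqref{conj}, which contains the original problem on the
square, has remained open.

We prove \eqref{conj} in its whole range, together with a refinement.

\subsection{Outline of the paper and main results}

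We write $\varphi\vert_{z^i}$ for the coefficient of $z^i$ in a series $\varphi$, and define
integers $M_{i,j}$ by
\begin{equation}\label{defM}
\sum_{i,j\geq0}M_{i,j}\,z^iv^j=\frac{1+z}{1-v(1+4z+z^2)+v^2z^2}.
\end{equation}

Section \ref{sec20V} treats the 20V model. We express its partition function as an $n$-fold contour
integral (Theorem \ref{intthm}), deform the integral into a determinant (Theorem \ref{inhomthm}),
and remove the deformation. The outcome, Theorem \ref{det20V}, contains the following formula.

\begin{thm}\label{mainA}
For all $n\geq1$ and $k\geq0$,
$$Z^{20V}(\cP_{n,k})=\det_{0\leq i,j\leq n-1}\big(M_{i,j}-M_{2n+k-i,j}\big).$$
\end{thm}

In Section \ref{secDT} we count the tilings of $\cT_{n,k}$ as non-intersecting Schr\"oder paths
under a ceiling. The same determinant appears (Theorem \ref{detDT}), and in Section \ref{seccorr} we
conclude:

\begin{thm}\label{mainB}
For all $n\geq1$ and $k\geq0$, the 20V DWBC3 configurations on $\cP_{n,k}$ and the domino tilings
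of $\cT_{n,k}$ are equinumerous.
\end{thm}

Both computations are carried out with two boundary weights. In the path form of the 20V model, we
allow each path to begin with a diagonal step, with weight $\beta$, and to end with a diagonal step,
with weight $\gamma$. This gives a polynomial $Z^{20V}_{n,k}(\beta,\gamma)$ with constant term
$Z^{20V}(\cP_{n,k})$; see Definition \ref{def20V}. For a tiling $T$ of $\cT_{n,k}$, let $u(T)$ and
$\ell(T)$ be the numbers of up steps and of level steps of its paths that end on the ceiling.

\begin{thm}\label{mainC}
For all $n\geq1$ and $k\geq0$,
$$Z^{20V}_{n,k}(\beta,\gamma)=\sum_{T}(1+\beta)^{n-u(T)-\ell(T)}\,(1+\beta\gamma)^{u(T)}\,
(1+\gamma)^{\ell(T)},$$
where $T$ runs over the domino tilings of $\cT_{n,k}$.
\end{thm}

For the square and for the first pentagon the determinant factors (Section \ref{secprod}).

\begin{cor}\label{mainD}
For $k\in\{0,1\}$ and all $n\geq 1$,
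$$Z^{20V}(\cP_{n,k})=\prod_{1\leq i<j\leq n}
\Big(4\cos^2\frac{\pi i}{2n+k+1}+4\cos^2\frac{\pi j}{2n+k+1}\Big).$$
\end{cor}

Section \ref{secconc} lists some questions that remain. Apart from the standard encoding of tilings
by paths and the Lindstr\"om--Gessel--Viennot theorem, the proofs are self-contained. In particular
they do not use the case $k=n-1$.

\section{Partition function of the 20V model}\label{sec20V}

\subsection{The model and its boundary conditions}

We draw the triangular lattice on $\Z^2$ and direct its edges along the vectors $(1,0)$, $(0,-1)$
and $(1,-1)$, called horizontal, vertical and diagonal. An edge is \emph{occupied} if its arrow
agrees with this direction. The ice rule then says that as many occupied edges end at a vertex as
start from it. The occupied edges form the osculating Schr\"oder paths of \cite{DG,DF}.

\begin{defn}\label{def20V}
Fix $n\geq1$ and $k\geq0$. The \emph{inner vertices} are the points $(a,h)$ with $1\leq a\leq n$
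and $1\leq h\leq n+k$. The \emph{sources} are the points $(0,k+i)$ and the \emph{sinks} are the
points $(i,0)$, for $1\leq i\leq n$. A \emph{configuration} is a set of occupied edges, each going
from a source or an inner vertex to an inner vertex or a sink, such that the ice rule holds at all
inner vertices and each source and each sink lies on exactly one occupied edge. It receives a factor
$\beta$ for each source, and a factor $\gamma$ for each sink, whose occupied edge is diagonal. The
total weight of all configurations is denoted by $Z^{20V}_{n,k}(\beta,\gamma)$.
\end{defn}

For $\beta=\gamma=0$, paths enter horizontally in the top $n$ rows and leave vertically at the
bottom of the $n$ columns, and all other boundary edges are empty. These are the extended DWBC3
conditions of \cite{DG}. The inner vertices with $a+h\leq k+1$ are then forced to carry a single
vertical path, and deleting them leaves the pentagon $\cP_{n,k}$. Thus
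$Z^{20V}(\cP_{n,k})=Z^{20V}_{n,k}(0,0)$.

\subsection{Transfer across a column}

Call a sequence of integers $0\leq\lambda_1\leq\dots\leq\lambda_n$ \emph{admissible} if no value
occurs three times and $0$ occurs at most once. Suppose that the occupied edges reaching the first
column from the left end at the heights $\lambda_1,\dots,\lambda_n$. Let $Z(\lambda)$ be the number
of ways to complete them to a configuration on $n$ columns, counted with a factor $\gamma$ for each
sink that is reached diagonally. This includes the first sink if $\lambda_1=0$. Since paths never go
up, the position of the top boundary plays no role. We set $Z(\emptyset)=1$. Summing over the first
steps of the paths gives
\begin{equation}\label{firststeps}
Z^{20V}_{n,k}(\beta,\gamma)=\sum_{\epsilon\in\{0,1\}^n}\beta^{\epsilon_1+\dots+\epsilon_n}\,
Z(k+1-\epsilon_1,\dots,k+n-\epsilon_n).
\end{equation}

For a weakly increasing $\lambda\in\Z^n$ and $\nu\in\Z^{n-1}$, write $\nu\prec\lambda$ if
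$\lambda_i\leq\nu_i\leq\lambda_{i+1}$ for all $i$. Let $W(\lambda,\mu)$ be the number of ways to
obtain $\mu\in\Z^{n-1}$ by the following two choices:
\begin{enumerate}
\item choose $\nu\prec\lambda$ with no three equal entries;
\item replace each pair of equal entries $(h,h)$ of $\nu$ by $(h-1,h)$, and each other entry $h$ by
either $h$ or $h-1$.
\end{enumerate}

\begin{lemma}\label{reclem}
Let $\lambda$ be admissible and put $\lambda^+=(\max(\lambda_1,1),\lambda_2,\dots,\lambda_n)$. Then
every $\mu$ with $W(\lambda^+,\mu)\neq0$ is admissible, and
\begin{equation}\label{rec}
Z(\lambda)=\gamma^{\delta_{\lambda_1,0}}\sum_\mu W(\lambda^+,\mu)\,Z(\mu).
\end{equation}
\end{lemma}

\begin{proof}
Exactly $n-1$ occupied edges leave the first column to the right. Let
$1\leq\nu_1\leq\dots\leq\nu_{n-1}$ be their starting heights. By the ice rule, the occupation number
of the vertical edge below $(1,h)$ is $\#\{i:\lambda_i\geq h\}-\#\{i:\nu_i\geq h\}$. For $h=1$ this
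equals $1-\delta_{\lambda_1,0}$, as the first sink requires. It lies in $\{0,1\}$ for all $h\geq2$
if and only if $\nu\prec\lambda^+$. One horizontal and one diagonal edge start at each vertex, so
the choices (1) and (2) list all the possibilities, with $\mu$ the heights of arrival in the second
column. At most two of these edges end at a given height, and at most one ends at height $0$.
\end{proof}

\subsection{Bethe functions}

We solve \eqref{rec} by a coordinate Bethe Ansatz. The functions below are of the kind that occurs
in Fischer's formula for monotone triangles \cite{Fis} and in higher spin vertex models \cite{Bor}.
Put
$$\xi(x)=\frac{1+x}{1-x},\qquad X(x)=x\,\xi(x),\qquad Y(x)=-\frac{x}{\xi(x)},\qquad
f(a,b)=1-a+b+ab,$$
and write $\xi_i,X_i,Y_i$ for the values at $x=x_i$. The following identities are checked by
expanding both sides:
\begin{gather}
\xi-x=1+X,\qquad X+X^{-1}+Y+Y^{-1}=-4,\label{curve}\\
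(1-a)(1-b)\,f(\xi(a),\xi(b))=2f(a,b),\label{f1}\\
(a+b)\,f(a,b)=(1+a)(1-b)\big(X(b)-Y(a)\big),\label{f2}\\
(1-ab)\,f(a,b)=(1-a)(1+b)\big(1-X(a)Y(b)\big).\label{f3}
\end{gather}
The involution $x\mapsto x^*=-\xi(x)$ exchanges $0$ and $-1$, and satisfies
\begin{equation}\label{star}
\begin{gathered}
\xi(x^*)=-x,\qquad X(x^*)=X(x),\qquad Y(x^*)=1/Y(x),\\
(1-x)\big(X(x)-X(y)\big)=(x-y)(x-y^*).
\end{gathered}
\end{equation}

Let $\ASym P=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)P(x_{\sigma(1)},\dots,x_{\sigma(n)})$,
with no factor $1/n!$. For a rational function $P$ and for $\lambda\in\Z^n$, define
$$\langle P\rangle=\ASym\Big(P\prod_{i<j}f(x_i,x_j)\Big),\qquad
F_\lambda(x_1,\dots,x_n)=\big\langle \xi_1^{\lambda_1}\cdots\xi_n^{\lambda_n}\big\rangle .$$
Symmetric factors can be taken out of $\langle\,\cdot\,\rangle$. Write $P\equiv P'$ if
$\langle P\rangle=\langle P'\rangle$. If $P$ is symmetric in $x_i$ and $x_{i+1}$, then so is
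$P f(\xi_{i+1},\xi_i)\prod_{a<b}f(x_a,x_b)$, by \eqref{f1}. Hence $P f(\xi_{i+1},\xi_i)\equiv0$.
Applying this to $P/(\xi_i\xi_{i+1})$ we get, for every such $P$,
\begin{align}
P\,(1+\xi_i^{-1})(1+\xi_{i+1}^{-1})&\equiv 2P\,\xi_i^{-1},\label{plus}\\
P\,(1-\xi_i^{-1})(1-\xi_{i+1}^{-1})&\equiv -2P\,\xi_{i+1}^{-1}.\label{minus}
\end{align}

\begin{lemma}\label{branch}
Let $\lambda\in\Z^n$ be weakly increasing, with no three equal entries among
$\lambda_2,\dots,\lambda_n$. Then
$$F_\lambda(0,x_1,\dots,x_{n-1})=\prod_{j=1}^{n-1}x_j(1+x_j)\;
\sum_\mu W(\lambda,\mu)\,F_\mu(x_1,\dots,x_{n-1}).$$
\end{lemma}

\begin{proof}
All brackets in this proof refer to $x_1,\dots,x_{n-1}$. Put $A_j=\xi_j^{\lambda_{j+1}}$ and
$B_j=-\xi_j^{\lambda_j-1}$. We have $\xi(0)=1$, $f(0,x)=1+x$ and $f(x,0)=(1+x)/\xi$. Sorting the
terms of $F_\lambda$ by the position $m$ of the variable that is set to $0$ therefore gives
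$$F_\lambda(0,x_1,\dots,x_{n-1})=\langle S\rangle\prod_j(1+x_j),\qquad
S=\sum_{m=1}^nB_1\cdots B_{m-1}A_m\cdots A_{n-1}.$$

For $\nu\prec\lambda$ let $D(\nu)=\{i:\nu_i=\nu_{i+1}\}$. Call a set of integers \emph{sparse} if it
contains no two consecutive ones. Thus $\nu$ has no three equal entries exactly when $D(\nu)$ is
sparse. Applying \eqref{plus} at each $i\in D(\nu)$ shows that
$$\sum_\mu W(\lambda,\mu)F_\mu=\langle G\rangle\prod_j(1+\xi_j^{-1}),\qquad
G=\sum_{\nu\prec\lambda,\ D(\nu)\text{ sparse}}2^{-|D(\nu)|}\prod_j\xi_j^{\nu_j}.$$
(Up to normalization, these weights $2^{-|D(\nu)|}$ are the ones used in \cite{FSA,Yos}.) Since
$x(1+\xi^{-1})=1-\xi^{-1}$, it remains to prove that $G\prod_j(1-\xi_j^{-1})\equiv S$.

For $\nu\prec\lambda$, we have $i\in D(\nu)$ if and only if $\nu_i=\nu_{i+1}=\lambda_{i+1}$. By the
hypothesis on $\lambda$, the maximal runs of consecutive integers in $D(\nu)$ thus have length $1$
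or $2$. The sum of $(-\frac12)^{|I|}$ over the sparse subsets $I\subset D(\nu)$ is a product over
these runs. A run of length $1$ contributes $\frac12$, and a run of length $2$ contributes $0$. So
this sum is the coefficient of $\prod_j\xi_j^{\nu_j}$ in $G$, and
$$G=\sum_{I}\big(-\tfrac12\big)^{|I|}\prod_{i\in I}(\xi_i\xi_{i+1})^{\lambda_{i+1}}
\prod_{j\notin I\cup(I+1)}\ \sum_{h=\lambda_j}^{\lambda_{j+1}}\xi_j^{h},$$
where $I$ runs over the sparse subsets of $\{1,\dots,n-2\}$. Multiply by $\prod_j(1-\xi_j^{-1})$,
sum the geometric series, and apply \eqref{minus} at each $i\in I$:
$$G\prod_j(1-\xi_j^{-1})\equiv\sum_I\ \prod_{i\in I}(-A_iB_{i+1})
\prod_{j\notin I\cup(I+1)}(A_j+B_j).$$
By inclusion--exclusion, the right side is the sum of those terms of $\prod_j(A_j+B_j)$ that contain
no factor $A_iB_{i+1}$. This is $S$.
\end{proof}

\subsection{Integral formula}

Let $C$ be the union of the positively oriented circles of radius $1/4$ about $0$ and $-1$. The
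symbol $\oint$ means integration of each variable over $C$, and includes a factor
$1/(2\pi\mathrm{i})$ per variable. Define
\begin{equation}\label{defL}
\begin{aligned}
\cL_n[F]&=\oint F(x_1,\dots,x_n)\prod_{i<j}\frac{1-x_ix_j}{1-x_i}\;
\prod_{j=1}^n\frac{dx_j}{\big(x_j(1+x_j)\big)^j}\\
&=\oint F(x_1,\dots,x_n)\prod_{i<j}(1-x_ix_j)\;\prod_{j=1}^n\frac{dx_j}{(1-x_j)^nX_j^{\,j}}.
\end{aligned}
\end{equation}
Extracting a transition weight from Bethe functions by contour integration is a familiar idea; see
for instance \cite{TW}. The role of the second circle here is to account for the South boundary.

\begin{thm}\label{intthm}
For every admissible $\lambda$ we have $Z(\lambda)=\cL_n\big[F_\lambda\prod_i(1+\gamma x_i)\big]$.
Consequently
\begin{equation}\label{Zint}
Z^{20V}_{n,k}(\beta,\gamma)=\cL_n\Big[F_{(0,1,\dots,n-1)}\prod_{i=1}^ng(x_i)\Big],\qquad
g(x)=\xi^k\,(\xi+\beta)(1+\gamma x).
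\end{equation}
\end{thm}

\begin{proof}
Let $J(\lambda)=\cL_n[F_\lambda\prod_i(1+\gamma x_i)]$ and $J(\emptyset)=1$. We show that $J$
satisfies \eqref{rec}.

All entries of $\lambda^+$ are positive, so $F_{\lambda^+}$ vanishes at $x_1=-1$. In the integral
$J(\lambda^+)$, the only pole in $x_1$ inside $C$ is therefore the simple pole at $0$. By the first
line of \eqref{defL} and Lemma \ref{branch},
$$J(\lambda^+)=\cL_{n-1}\Big[F_{\lambda^+}(0,x_1,\dots,x_{n-1})
\prod_{j=1}^{n-1}\frac{1+\gamma x_j}{x_j(1+x_j)}\Big]=\sum_\mu W(\lambda^+,\mu)J(\mu).$$

It remains to show that $J(\lambda)=\gamma J(\lambda^+)$ when $\lambda_1=0$. We first note that
\begin{equation}\label{zero}
\oint\frac{X^{-s}\,dx}{1-x}=0\qquad\text{for all } s\in\Z.
\end{equation}
For $s\leq0$ there is no pole inside $C$. For $s\geq1$ the integrand is
$(1-x)^{s-1}/(x(1+x))^s$, which has all its poles inside $C$ and is $O(x^{-2})$ at infinity.

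Now $F_\lambda-\gamma F_{\lambda^+}=\langle(1-\gamma\xi_1)\prod_{j\geq2}\xi_j^{\lambda_j}\rangle$.
Consider a term of this antisymmetrization in which $x_m$ occupies the first position. Its
contribution to the integrand of $J(\lambda)-\gamma J(\lambda^+)$ depends on $x_m$ only through
\begin{multline*}
(1-\gamma\xi_m)(1+\gamma x_m)\,\frac{\prod_{j\neq m}(1-x_mx_j)f(x_m,x_j)}{(1-x_m)^nX_m^{\,m}}\\
=\big(1-\gamma(1+X_m)-\gamma^2X_m\big)\,
\frac{\prod_{j\neq m}(1+x_j)(1-X_mY_j)}{(1-x_m)X_m^{\,m}},
\end{multline*}
where we used \eqref{curve} and \eqref{f3}. This is a Laurent polynomial in $X_m$ divided by
$1-x_m$, so its integral over $x_m$ vanishes by \eqref{zero}.

Hence $J=Z$ by induction on $n$. Formula \eqref{Zint} follows from \eqref{firststeps}.
\end{proof}

\subsection{Inhomogeneous determinant formula}

Write $\Delta(d)=\prod_{i<j}(d_j-d_i)$. The next lemma is an identity of Izergin--Korepin type
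\cite{Ize}. Its limit $d\to0$ is the antisymmetrizer-to-determinant lemma of
\cite[Lemma 3.1]{AFKNT}. We include a proof of the version that we need.

\begin{lemma}\label{asymlem}
Let $U_i,V_i,d_i$ be indeterminates, and let $\ASym$ permute the pairs $(U_i,V_i)$. Then
$$\ASym\Bigg(\prod_{i<j}(U_j-V_i)\prod_{j=1}^n\Big(\frac1{1-d_jU_j}
\prod_{l<j}\frac{1-d_lV_j}{1-d_lU_j}\Big)\Bigg)
=\frac1{\Delta(d)}\det_{1\leq i,j\leq n}\Bigg(\frac{\prod_{l\neq j}(1-d_lV_i)}{1-d_jU_i}\Bigg).$$
\end{lemma}

\begin{proof}
The right side is symmetric in the $d_l$, and we claim that the left side is too. The argument of
$\ASym$ is the product of
$$(U_{j+1}-V_j)(1-d_jV_{j+1})(1-d_{j+1}U_j)$$
and a factor that is invariant under $d_j\leftrightarrow d_{j+1}$ and, separately, under
$(U_j,V_j)\leftrightarrow(U_{j+1},V_{j+1})$. Antisymmetrize the displayed polynomial in these two
pairs. The monomials $d_j$ and $d_{j+1}$ then have the same coefficient $U_jV_j-U_{j+1}V_{j+1}$,
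which proves the claim.

As a function of each $U_i$, both sides vanish at infinity and have at most simple poles, located at
the points $1/d_l$. They are thus linear combinations of the products $\prod_i(1-d_{l_i}U_i)^{-1}$,
with coefficients independent of the $U_i$. On either side, each term has only one variable with a
pole at $1/d_n$. By the symmetry in $d$, the coefficient vanishes whenever two of the $l_i$
coincide. By the same symmetry it now suffices to compare the coefficients for $l_i=i$. On both sides
only the identity permutation contributes. On the left it gives
$$\prod_{i<j}\Big(\frac1{d_j}-V_i\Big)\frac{1-d_iV_j}{1-d_i/d_j}
=\frac{\prod_{i\neq l}(1-d_lV_i)}{\Delta(d)},$$
which agrees with the right.
\end{proof}

We now deform the integral \eqref{Zint}. Let $y_1,\dots,y_n$ be small nonzero complex numbers with
distinct squares, and set
$$c_i=X(y_i),\qquad d_i=Y(y_i).$$
Define
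\begin{align*}
\Phi&=\Bigg\langle\prod_{j=1}^n\Big(\frac{\xi_j^{\,j-1}}{1-d_jX_j}
\prod_{l<j}\frac{1-d_lY_j}{1-d_lX_j}\Big)\Bigg\rangle,\\
\cZ(y)&=\oint\Phi\,\prod_{i<j}(1-x_ix_j)\;
\prod_{j=1}^n\frac{g(x_j)\,dx_j}{(1-x_j)^n\prod_{l\leq j}(X_j-c_l)}.
\end{align*}
Since $\xi\,(1-d_lY)=\xi+d_lx$, the function $\Phi$ is holomorphic in each variable on and inside
$C$. As $y\to0$ the integrand converges uniformly on $C^n$ to that of \eqref{Zint}, so
\begin{equation}\label{limZ}
\lim_{y\to0}\cZ(y)=Z^{20V}_{n,k}(\beta,\gamma).
\end{equation}

For a polynomial $Q$ of degree at most $2n-2$ and for small $c$, put
$$\Lambda_c(Q)=\oint\frac{g(x)\,\xi^{2n-2}\,Q(Y)}{(1-x)(X-c)}\,dx .$$
The numerator is holomorphic inside $C$, because $\xi Y=-x$. By \eqref{star}, for small $y\neq 0$,
\begin{equation}\label{twopoles}
\Lambda_{X(y)}(Q)=\sum_{x\in\{y,y^*\}}\frac{g(x)\,\xi(x)^{2n-2}}{x-x^*}\,Q(Y(x)).
\end{equation}

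\begin{thm}\label{inhomthm}
Let $Q_j(z)=\prod_{l\neq j}(1-c_lz)(1-d_lz)$ and $\kappa(c,c')=(c+c')(1+cc')+4cc'$. Then
$$\cZ(y)=\frac{\det_{1\leq i,j\leq n}\big(\Lambda_{c_i}(Q_j)\big)}
{\Delta(c)\,\Delta(d)\,\prod_{i<j}\kappa(c_i,c_j)\,\prod_i(1-c_id_i)}.$$
\end{thm}

\begin{proof}
\emph{Step 1: taking residues.} When integrating against an antisymmetric function, one may replace
\begin{equation}\label{swap}
\prod_{j=1}^n\prod_{l\leq j}\frac1{X_j-c_l}\qquad\text{by}\qquad
\frac1{\Delta(c)}\prod_{j=1}^n\frac1{X_j-c_j}.
\end{equation}
Indeed, partial fractions expand the first product into multiples of $\prod_j(X_j-c_{l_j})^{-1}$
with $l_j\leq j$. A term with a repeated index integrates to zero, and only $l_j=j$ is left. Using
\eqref{star} we obtain a sum of $2^n$ residues:
\begin{equation}\label{ressum}
\cZ(y)=\frac1{\Delta(c)}\sum_{x_i\in\{y_i,y_i^*\}}\Phi\,\prod_{i<j}(1-x_ix_j)
\prod_i\frac{g(x_i)}{(1-x_i)^{n-1}(x_i-x_i^*)}.
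\end{equation}
At all of these points $X_i=c_i$, and $x_i+x_j\neq0$ for $i\neq j$.

\emph{Step 2: summing the residues.} By \eqref{f2},
$$f(x_i,x_j)\,\xi_j=\frac{(1+x_i)(1+x_j)}{x_i+x_j}\,(X_j-Y_i).$$
The fraction is symmetric, so Lemma \ref{asymlem} applies to $\Phi$ with $(U_i,V_i)=(X_i,Y_i)$. (A
symmetric factor is used in the same way in \cite{FH}.) We get
\begin{equation}\label{Phidet}
\Phi=\frac{\prod_i(1+x_i)^{n-1}}{\Delta(d)\prod_{i<j}(x_i+x_j)}
\det_{1\leq i,j\leq n}\Bigg(\frac{\prod_{l\neq j}(1-d_lY_i)}{1-d_jX_i}\Bigg).
\end{equation}
Next, $\xi^2=-X/Y$ and \eqref{curve} give
$$\xi_i^2(X_j-Y_i)(1-X_jY_i)=X_iX_j\big(X_j+X_j^{-1}-Y_i-Y_i^{-1}\big)=\kappa(X_i,X_j).$$
Dividing \eqref{f3} by \eqref{f2} therefore yields
\begin{equation}\label{pair}
\frac{1-x_ix_j}{x_i+x_j}=\frac{\xi_j}{\xi_i}\cdot\frac{1-X_iY_j}{X_j-Y_i}
=\frac{\xi_i\xi_j\,(1-X_iY_j)(1-X_jY_i)}{\kappa(X_i,X_j)}.
\end{equation}
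The denominator equals $\kappa(c_i,c_j)$ at all $2^n$ points of \eqref{ressum}. After inserting
\eqref{Phidet} and \eqref{pair}, the summand is thus a determinant whose $i$-th row depends only on
the choice of $x_i$. Summing row by row with \eqref{twopoles}, we find
\begin{gather*}
\cZ(y)=\frac{\det N}{\Delta(c)\Delta(d)\prod_{i<j}\kappa(c_i,c_j)},\\
N_{i,j}=\frac{1}{1-c_id_j}\,
\Lambda_{c_i}\Big(\prod_{l\neq i}(1-c_lz)\prod_{l\neq j}(1-d_lz)\Big).
\end{gather*}

\emph{Step 3: transposition.} Let $N'_{i,j}=\Lambda_{c_i}(Q_j)/(1-c_id_i)$. We must show that
$\det N=\det N'$. The two matrices have the same diagonal. For $i\neq j$, the polynomials defining
$N_{i,j}$ and $N'_{i,j}$ both contain the factor $1-d_iz$, which vanishes at $z=Y(y_i^*)=1/d_i$. So
only $x=y_i$ contributes to \eqref{twopoles}, and
$$N_{i,j}=\rho_iK_{i,j},\qquad N'_{i,j}=\rho_iK_{j,i}\qquad(i\neq j),$$
where
$$K_{i,j}=\frac1{(1-c_id_j)(1-d_id_j)},\qquad
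\rho_i=\frac{g(y_i)\,\xi(y_i)^{2n-2}}{y_i-y_i^*}\cdot
\frac{\prod_{l=1}^n(1-c_ld_i)(1-d_ld_i)}{1-c_id_i}.$$
Hence the term of $\det N$ indexed by a permutation $\sigma$ equals the term of $\det N'$ indexed by
$\sigma^{-1}$.
\end{proof}

\subsection{Homogeneous limit}

Define polynomials $m_j(z)$ by
\begin{equation}\label{defm}
\sum_{j\geq0}m_j(z)\,v^j=\frac1{1-v(1+4z+z^2)+v^2z^2},
\end{equation}
so that $(1+z)m_j(z)=\sum_iM_{i,j}z^i$. Let $\mathsf U_j$ be the monic Chebyshev polynomials, given
by $\sum_j\mathsf U_j(w)s^j=1/(1-ws+s^2)$. Then
\begin{equation}\label{cheb}
m_j(z)=z^j\,\mathsf U_j(z+4+z^{-1}).
\end{equation}
In particular $m_j$ has degree $2j$ and $m_j(1/z)=z^{-2j}m_j(z)$.

\begin{lemma}\label{homlem}
We have
$\displaystyle Z^{20V}_{n,k}(\beta,\gamma)=(-1)^{\binom n2}\det_{0\leq i,j\leq n-1}
\big(\Lambda_c(m_j)\big\vert_{c^i}\big)$.
\end{lemma}

\begin{proof}
Put $v_i=y_i^2$ and let $y\to0$ in Theorem \ref{inhomthm}. We have
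$d_j-d_i=-(y_j-y_i)(1+o(1))$, and \eqref{pair} shows that $\kappa(c_i,c_j)=(y_i+y_j)(1+o(1))$. The
denominator in Theorem \ref{inhomthm} is therefore $(-1)^{\binom n2}\Delta(c)\Delta(v)(1+o(1))$.

From $c_j+d_j=4v_j/(1-v_j)$ and $c_jd_j=-v_j$ we get
$$(1-c_jz)(1-d_jz)=\frac{1-v_j(1+4z+z^2)+v_j^2z^2}{1-v_j}.$$
So for fixed $z$ and small $y$,
$$Q_j(z)=(1-v_j)\prod_{l=1}^n(1-c_lz)(1-d_lz)\;\sum_{s\geq0}m_s(z)\,v_j^s .$$
Taking divided differences in the $v_j$, we obtain for all fixed $z_1,\dots,z_n$
$$\lim_{y\to0}\frac{\det\big(Q_j(z_i)\big)}{\Delta(v)}=\det_{1\leq i,j\leq n}\big(m_{j-1}(z_i)\big).$$
These are polynomials of bounded degree in the $z_i$, so the convergence is uniform on compact sets.
Finally, by multilinearity and by \eqref{swap} read backwards,
\begin{align*}
\frac{\det\big(\Lambda_{c_i}(Q_j)\big)}{\Delta(c)\Delta(v)}
&=\oint\frac{\det\big(Q_j(Y_i)\big)}{\Delta(v)}
\prod_{i=1}^n\frac{g(x_i)\,\xi_i^{2n-2}\,dx_i}{(1-x_i)\prod_{l\leq i}(X_i-c_l)}\\
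&\longrightarrow\ \det_{1\leq i,j\leq n}
\Big(\oint\frac{g(x)\,\xi^{2n-2}\,m_{j-1}(Y)}{(1-x)X^i}\,dx\Big).
\end{align*}
The last integral is $\Lambda_c(m_{j-1})\vert_{c^{i-1}}$, and \eqref{limZ} completes the proof.
\end{proof}

\subsection{The determinant for the pentagon}

Let $\alpha=\frac12\big(1+z+\sqrt{1+6z+z^2}\big)$ be the power series solution of
$\alpha-z/\alpha=1+z$ with constant term $1$. For $\beta\neq-1$, set
\begin{equation}\label{defE}
\begin{gathered}
H=2n-1+k,\qquad r(z)=\frac{(z+\beta\alpha)(\alpha-\gamma)}{(1+\beta\alpha)(\alpha-\gamma z)},\\
E_{i,j}=(1+z)\,m_j(z)\,\big(1-z^{H-2j-1}\,r(z)\big)\Big\vert_{z^i}\qquad(0\leq i,j\leq n-1).
\end{gathered}
\end{equation}
Note that $r(z)$ is a power series.

\begin{thm}\label{det20V}
For $\beta\neq-1$ we have
$Z^{20V}_{n,k}(\beta,\gamma)=(1+\beta)^n\det_{0\leq i,j\leq n-1}(E_{i,j})$.
\end{thm}

\begin{proof}
Let $x$ be near $0$, and put $c=X(x)$ and $z=Y(x)$, so that $c=-z+O(z^2)$. By \eqref{twopoles},
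\eqref{star} and the symmetry of $m_j$,
\begin{align*}
\Lambda_c(m_j)&=\frac{g(x)\,\xi^{2n-2}\,m_j(z)-g(x^*)\,x^{2n-2}\,m_j(1/z)}{x+\xi}\\
&=\frac{g(x)\,\xi^{2n-2}}{(x+\xi)(1+z)}\cdot(1+z)\,m_j(z)
\Big(1-z^{2n-2-2j}\,\frac{g(x^*)}{g(x)}\Big).
\end{align*}
The first identity in \eqref{curve}, taken at $-x$, reads $\xi^{-1}-z\xi=1+z$. Hence
$\xi(x)=1/\alpha$, $x=-z/\alpha$, $x^*=-1/\alpha$ and $\xi(x^*)=z/\alpha$. It follows that
$g(x^*)/g(x)=z^k\,r(z)$.

For power series $\varphi_0,\dots,\varphi_{n-1}$, consider $\det(\varphi_j\vert_{z^i})$. Multiplying
all the $\varphi_j$ by a series $w$ multiplies it by $w(0)^n$. Composing them with a series $s$ such
that $s(0)=0$ multiplies it by $s'(0)^{\binom n2}$. Both facts hold because these operations act on
coefficients by lower triangular matrices. The passage from $c$ to $z$ thus cancels the sign in
Lemma \ref{homlem}, and the common prefactor contributes $g(0)^n=(1+\beta)^n$.
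\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
For $\beta=\gamma=0$ we have $r(z)=z$. Since $(1+z)m_j(z)$ is palindromic of degree $2j+1$, its
coefficient of $z^{i-H+2j}$ is $M_{H+1-i,j}$. So $E_{i,j}=M_{i,j}-M_{2n+k-i,j}$.
\end{proof}

\section{Domino tilings of the truncated Aztec triangle}\label{secDT}

\subsection{Paths under a ceiling}

Label the unit square $[t,t+1]\times[h-\frac12,h+\frac12]$ by $(t,h)\in\Z^2$, and color it black if
$t+h$ is even and white otherwise. Pachter's triangle $\cT_{n,0}$ consists of the squares with
$0\leq h\leq2n-1$ and $0\leq t\leq2\lfloor h/2\rfloor$. The region $\cT_{n,k}$ is obtained by adding,
for $s=1,\dots,k$, the squares with $h=2n-1+s$ and $s\leq t\leq2n-1-s$. These rows are empty for
$s\geq n$.

In each domino of a tiling, join the midpoint of the left side of the black square to the midpoint
of the right side of the white square, unless these points coincide. This standard construction,
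used for these regions in \cite[Sections 3 and 7]{DF}, is a bijection from the tilings of
$\cT_{n,k}$ to the families of $n$ vertex-disjoint paths with the following properties:
\begin{itemize}
\item the steps are up $(1,1)$, down $(1,-1)$ and level $(2,0)$;
\item the paths go from $(0,2i)$ to $(2i+1,2i+1)$, for $0\leq i\leq n-1$;
\item no path rises above the \emph{ceiling} $h=H$, where $H=2n-1+k$.
\end{itemize}
Recall that $u(T)$ and $\ell(T)$ count the up steps and the level steps that end on the ceiling.
These steps end at distinct points $(t,H)$ with $1\leq t\leq 2n-1$ and $t+H$ even, so
$u(T)+\ell(T)\leq n$. We define the polynomial
$$Z^{DT}_{n,k}(\beta,\gamma)=\sum_T(1+\beta)^{n-u(T)-\ell(T)}(1+\beta\gamma)^{u(T)}
(1+\gamma)^{\ell(T)}.$$

\subsection{Determinant formula}

Assume that $\beta\neq-1$. Give weight $\frac{1+\beta\gamma}{1+\beta}$ to the up steps ending on the
ceiling, weight $\frac{1+\gamma}{1+\beta}$ to the level steps on the ceiling, and weight $1$ to all
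other steps.

\begin{lemma}\label{onepath}
For $0\leq i,j\leq n-1$, the total weight of the paths from $(0,2i)$ to $(2j+1,2j+1)$ that do not
rise above the ceiling is the number $E_{i,j}$ of \eqref{defE}.
\end{lemma}

\begin{proof}
We use the method of images. Let $P_{-1}=0$, $P_0=1$ and $P_{t+1}=(1+z)P_t+zP_{t-1}$, so that
$$\sum_{t\geq 0}P_t\,s^t=\frac1{1-(1+z)s-zs^2},\qquad
P_t=\frac{\alpha^{t+1}-(-z/\alpha)^{t+1}}{\alpha+z/\alpha}.$$
Taking the odd part in $s$ and comparing with \eqref{defm} gives $P_{2j+1}=(1+z)m_j$. Fix $i$, and
note that $i<H/2$. For $t\geq-1$ and $t+h$ even, define
$$\psi(t,h)=P_t(z)\,\Big(z^{(h-t)/2}-z^{H-(h+t)/2}\,r(z)\Big)\Big\vert_{z^i}.$$
Then $\psi(2j+1,2j+1)=E_{i,j}$. Moreover $\psi(-1,h)=0$, and $\psi(0,h)=\delta_{h,2i}$ for $h\leq H$.
The recursion for $P_t$ gives, for $t\geq0$,
\begin{equation}\label{free}
\psi(t+1,h)=\psi(t,h+1)+\psi(t,h-1)+\psi(t-1,h).
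\end{equation}

We claim that, for $t\geq0$ with $t+H$ odd,
\begin{equation}\label{bc}
\psi(t,H+1)+\beta\,\psi(t+1,H)-\gamma\,\psi(t-1,H)-\beta\gamma\,\psi(t,H-1)=0.
\end{equation}
At each of these four points, the power of $-z/\alpha$ in the formula for $P$ only produces terms of
order at least $(H+1)/2>i$ in $z$, and may be dropped. The left side of \eqref{bc} is then the
coefficient of $z^i$ in
$$\frac{\alpha^t\,z^{(H-1-t)/2}}{\alpha+z/\alpha}
\Big((z+\beta\alpha)(\alpha-\gamma)-r(z)\,(1+\beta\alpha)(\alpha-\gamma z)\Big),$$
which vanishes by the definition of $r$.

Eliminating $\psi(t,H+1)$ between \eqref{bc} and the case $h=H$ of \eqref{free} gives
$$\psi(t+1,H)=\frac{1+\beta\gamma}{1+\beta}\,\psi(t,H-1)+\frac{1+\gamma}{1+\beta}\,\psi(t-1,H).$$
Together with \eqref{free} for $h<H$, this is the last-step recursion for the weighted paths from
$(0,2i)$ to $(t,h)$ under the ceiling. The initial values agree as well.
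\end{proof}

\begin{thm}\label{detDT}
For $\beta\neq-1$ we have
$Z^{DT}_{n,k}(\beta,\gamma)=(1+\beta)^n\det_{0\leq i,j\leq n-1}(E_{i,j})$.
\end{thm}

\begin{proof}
The paths of Lemma \ref{onepath} lie in a planar acyclic graph inside the wedge $0\leq t\leq h$. The
starting points are ordered along one side of the wedge and the endpoints along the other. A
vertex-disjoint family must therefore join them in order. By the Lindstr\"om--Gessel--Viennot theorem
\cite{Lin,GV}, $\det(E_{i,j})$ is the total weight of these families, which is
$(1+\beta)^{-n}Z^{DT}_{n,k}(\beta,\gamma)$.
\end{proof}

\section{The correspondence for all pentagons}\label{seccorr}

\subsection{Proof of the conjecture and of its refinement}

\begin{proof}[Proof of Theorems \ref{mainB} and \ref{mainC}]
By Theorems \ref{det20V} and \ref{detDT}, the polynomials $Z^{20V}_{n,k}(\beta,\gamma)$ and
$Z^{DT}_{n,k}(\beta,\gamma)$ agree whenever $\beta\neq-1$. Hence they are equal, which is Theorem
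\ref{mainC}. Setting $\beta=\gamma=0$ gives Theorem \ref{mainB}.
\end{proof}

For example, take $n=2$ and $k=0$. Listing the 20V configurations gives
$Z^{20V}_{2,0}=(1+\beta\gamma)(3+\beta+\gamma+\beta\gamma)$. The three tilings of $\cT_{2,0}$ have
$(u,\ell)=(1,0)$, $(1,1)$ and $(2,0)$, and their weights add up to the same polynomial.

\begin{remark}
The two step weights $\frac{1+\beta\gamma}{1+\beta}$ and $\frac{1+\gamma}{1+\beta}$ are
algebraically independent, since their Jacobian at the origin is nonzero. So
$Z^{20V}_{n,k}(\beta,\gamma)$ determines the joint distribution of $u$ and $\ell$. For $k=0$, the
reflection $(a,h)\mapsto(h,a)$ exchanges sources and sinks, and shows that $Z^{20V}_{n,0}$ is
symmetric in $\beta$ and $\gamma$. Consequently $(u,\ell)$ and $(u,n-u-\ell)$ have the same
distribution on the tilings of Pachter's triangle.
\end{remark}

\subsection{Product formulas for $k=0$ and $k=1$}\label{secprod}

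\begin{proof}[Proof of Corollary \ref{mainD}]
Take $\beta=\gamma=0$ in Theorem \ref{det20V} and drop the common factor $1+z$, which does not affect
the determinant. With $p=z+2+z^{-1}$, and using \eqref{cheb}, we get
$Z^{20V}(\cP_{n,k})=\det(e_{i,j})$, where $e_{i,j}=e_j\vert_{z^i}$ and
$$e_j(z)=m_j(z)\,(1-z^{H-2j})=\mathsf U_j(p+2)\,(z^j-z^{H-j}).$$
The polynomial $e_j$ satisfies $z^He_j(1/z)=-e_j(z)$. As $H$ equals $2n-1$ or $2n$, this implies
$$e_j(z)=\sum_{i=0}^{n-1}e_{i,j}\,(z^i-z^{H-i}).$$
Evaluate at $z=\exp(2\pi\mathrm{i}\,s/(H+2))$ for $s=1,\dots,n$. There $p$ takes the distinct values
$p_s=4\cos^2\frac{\pi s}{H+2}$, and $z^i-z^{H-i}=(1-z^{-2})\,\mathsf U_i(p_s-2)$ with $z^2\neq1$.
Hence
$$\mathsf U_j(p_s+2)\,\mathsf U_j(p_s-2)=\sum_{i=0}^{n-1}\mathsf U_i(p_s-2)\,e_{i,j}.$$
The polynomial $\mathsf U_i(p-2)$ is monic of degree $i$ in $p$. Since
$\mathsf U_j(-w)=(-1)^j\mathsf U_j(w)$, the product $\mathsf U_j(p+2)\mathsf U_j(p-2)$ is a monic
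polynomial of degree $j$ in $p^2$. Taking determinants gives
$\prod_{s<t}(p_t^2-p_s^2)=\det(e_{i,j})\prod_{s<t}(p_t-p_s)$, and so
$\det(e_{i,j})=\prod_{s<t}(p_s+p_t)$.
\end{proof}

\begin{remark}
The two products are already known from other problems. For $k=1$ the product, with values
$1,4,56,2640,\dots$, counts the spanning trees of quartered Aztec diamonds \cite{Ciu}. For $k=0$,
comparison with Kasteleyn's formula \cite{Kas} shows that $2^nZ^{20V}(\cP_{n,0})^2$ is the number of
domino tilings of the $2n\times2n$ square, in accordance with \cite{Pac}. The logarithm of the latter
number is asymptotic to $4n^2\mathrm G/\pi$, where $\mathrm G$ is Catalan's constant \cite{Kas}. The
entropy per site of the 20V DWBC3 model on the square is therefore
$$\lim_{n\to\infty}\frac1{n^2}\log Z^{20V}(\cP_{n,0})=\frac{2\mathrm G}{\pi}.$$
\end{remark}

\section{Discussion and conclusion}\label{secconc}

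Two features of the uniform 20V model drive the proof. First, the denominator in \eqref{pair} is
invariant under $x\mapsto x^*$ in each variable, which turns a sum of $2^n$ residues into a single
determinant. Second, when the deformation parameters are tied together by $c_i=X(y_i)$ and
$d_i=Y(y_i)$, the residues near $-1$ affect only the diagonal of that determinant. The rest can then
be transposed, and these residues become the image term of the reflection principle on the tiling
side.

Several questions remain. The proof is not bijective. The refinement in \cite{DF}, by the point of
entry into the last column of $\cQ_n$, is different from Theorem \ref{mainC}, and we have not found
an extension of it to all $k$. We also do not know a 20V interpretation of a weight on \emph{all}
level steps, as asked in \cite[Section 8.3]{DF}; our weights involve only the steps that end on the
ceiling. Finally, Theorem \ref{mainB} shows that the vertical extent of the non-frozen part of a
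uniform 20V configuration on $\cQ_n$ has, up to a shift, the same law as the maximal height of the
top path in a uniform tiling of the Aztec triangle. Theorem \ref{mainA} expresses this law as a ratio
of determinants, and it would be interesting to derive its fluctuations for large $n$.

\end{document}
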